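\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}[theorem]{Result}

\title{EFX Allocations of Chores for Three Agents:\\ Holding Back the Cheapest Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
EFX allocations of additive chores always exist for two agents, and He and Tao recently showed that they can fail to exist for four or more agents, even with only three cost values. We study the remaining case of three agents and any number of chores. We prove that an EFX allocation exists if (i) two agents use at most three cost values each and the third is arbitrary, or (ii) one agent is bi-valued or has costs within a factor of two, and the other two are arbitrary. By (i), tri-valued instances always admit EFX allocations exactly when there are at most three agents. We also prove that every three-agent additive instance has an allocation that is EFX for two prescribed agents and in which the envy of the third is at most half the cost of her costliest chore. All these allocations can be found in polynomial time. The existence of EFX allocations for three unrestricted additive agents remains open.
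\end{abstract}

\section{Introduction}

How should indivisible items be shared among agents who disagree about their worth? The items may be \emph{goods}, which the agents want, or \emph{chores}, which they would rather avoid. In both settings a single item is enough to make envy unavoidable, so one asks for allocations in which all envy is small. A central requirement of this kind is \emph{envy-freeness up to any item} (EFX), due to Caragiannis et al.~\cite{CKM}.

\paragraph{EFX for goods}
For goods, EFX demands that envy disappear when any one good is taken out of the envied bundle. With additive valuations such allocations exist for three agents~\cite{CGM,AAC}, and a recent preprint proves this for four agents~\cite{Four}. The question is open for larger numbers of agents.

\paragraph{EFX for chores}
For chores, EFX demands that envy disappear when any one chore is taken out of the envious agent's own bundle. For two agents with additive costs, cut-and-choose gives an EFX allocation. He and Tao~\cite{HT} constructed, for every $n\ge4$, an additive instance with $n$ agents that has none. Their instances use only three cost values and three types of chores.

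This leaves three agents, for whom the question is open~\cite{DDI,ZhangRank}. Kobayashi, Mahara, and Sakamoto~\cite{KMS} proved existence when there are at most six chores, when two agents rank the chores identically, and when each of the three agents uses at most two cost values. Zhang raised the first bound to eight chores with computer assistance~\cite{ZhangEight}, and proved existence when the cost matrix has rank at most two~\cite{ZhangRank}.

\subsection{Our Results}

In all our results there are three agents with additive costs and any number of chores, and the allocation can be found in polynomial time. A cost function is \emph{$k$-valued} if it takes at most $k$ distinct values on single chores. These values may depend on the agent and may include zero.

\begin{result}[Theorem~\ref{thm:three}]\label{res:1}
An EFX allocation exists if two of the three cost functions are $3$-valued.
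\end{result}

\begin{result}[Corollary~\ref{cor:one}]\label{res:2}
An EFX allocation exists if one cost function is $2$-valued. The same holds if one agent's costliest chore costs her at most twice as much as her cheapest chore.
\end{result}

\begin{result}[Corollary~\ref{cor:half}]\label{res:3}
Every instance has an allocation that is EFX for agents $1$ and $2$ and in which the envy of agent $3$ is at most half the cost of her costliest chore.
\end{result}

Result~\ref{res:1} and the counterexamples of~\cite{HT} together settle two classes completely. For tri-valued instances, and for instances with three types of chores, an EFX allocation is guaranteed if and only if there are at most three agents.

Result~\ref{res:2} places no restriction beyond additivity on two of the agents, and it assumes no relation between different agents' costs. The bi-valued theorem of~\cite{KMS} restricts all three agents. With one agent whose costs are within a factor of two, Afshinmehr et al.~\cite{AADM} obtained the weaker property tEFX, in which the removed chore is transferred to the envied bundle. Their other two agents may have general monotone costs.

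Result~\ref{res:3} needs no assumption on the additive instance. All three results depend on the following one.

\begin{result}[Theorem~\ref{thm:key}]\label{res:4}
If a cheapest chore of agent $2$ is a costliest chore of agent $3$, then there is an EFX allocation in which agent $3$ envies nobody.
\end{result}

It is known that a chore on which two agents \emph{agree}, in that it is cheapest for both, can be removed and inserted again~\cite{KMS}. Result~\ref{res:4} says that a single chore on which two agents completely \emph{disagree} solves the whole instance. It also extends the three-agent identical-ordering theorem of~\cite{KMS} to unimodal rankings (Corollary~\ref{cor:unimodal}).

We do not resolve the general three-agent problem. Corollary~\ref{cor:minimal} records what our arguments imply about a smallest counterexample.

\subsection{Related Work}

\paragraph{Other special cases}
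For any number of agents, EFX allocations of chores exist when all agents rank the chores identically~\cite{LLW} and when there are two types of chores~\cite{ALRS}. Zhou and Wu~\cite{ZW} treated three agents with two common cost values. With superadditive costs, EFX can fail already for three agents~\cite{CS}.

\paragraph{Approximate EFX}
Garg and Murhekar~\cite{GM} proved that every additive instance has a $2$-EFX allocation. Qin et al.~\cite{QFL} showed that, with four agents, even the factor $11/10$ cannot be guaranteed.

\paragraph{Techniques}
We use the insertion lemma of~\cite{KMS}, the top-trading cycles of Bhaskar et al.~\cite{BSV}, and Graham's largest-first rule~\cite{Graham}. Working with partitions in which one agent accepts two bundles is an idea of Akrami et al.~\cite{AAC} for goods. Zhang~\cite{ZhangRank} sets aside a cheapest chore of each agent and calls these chores \emph{markers}. In Lemma~5.7 of that paper, the markers are added to a partition all of whose bundles one agent accepts. Our Lemma~\ref{lem:cyclic} follows this idea, but starts from an arbitrary EFX allocation. The main new ingredient is the proof of Theorem~\ref{thm:key}.

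\subsection{Organization}

Section~\ref{sec:pre} fixes notation and recalls the insertion lemma. Section~\ref{sec:key} proves Result~\ref{res:4}. We use it to obtain Result~\ref{res:1} in Section~\ref{sec:three}, and Results~\ref{res:2} and~\ref{res:3} in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:pre}

The agents are $1,2,3$, and $M$ is a set of $m$ chores. Agent $i$ has a cost $c_i(e)\ge0$ for each $e\in M$, and $c_i(S)=\sum_{e\in S}c_i(e)$. A \emph{cheapest} (resp.\ \emph{costliest}) chore of $i$ is one that minimizes (resp.\ maximizes) $c_i$ over $M$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$. Put
\[
\tau_i(S)=\max_{e\in S}c_i(S-e)\quad\text{for }S\ne\emptyset,\qquad \tau_i(\emptyset)=0.
\]

A \emph{partition} $[X,Y,Z]$ of a set of chores splits it into three possibly empty \emph{bundles}, which are not yet assigned to agents. In this partition, agent $i$ \emph{accepts} $X$ if $\tau_i(X)\le\min\{c_i(Y),c_i(Z)\}$, and $X$ is a \emph{favorite} of $i$ if $c_i(X)\le\min\{c_i(Y),c_i(Z)\}$. Acceptance is the edge relation of the EFX-graph of~\cite{KMS}.

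An \emph{allocation} is written with round brackets: $(X_1,X_2,X_3)$ gives $X_i$ to agent $i$. It is \emph{EFX for $i$} if $i$ accepts $X_i$, and it is \emph{EFX} if this holds for every agent. For $\theta\ge0$, we call it \emph{$\theta$-fair} if it is EFX for agents $1$ and $2$ and
\begin{equation}\label{eq:fair}
c_3(X_3)\le\min\{c_3(X_1),c_3(X_2)\}+\theta.
\end{equation}
If no chore costs agent $3$ less than $\theta$, then a $\theta$-fair allocation is EFX. In particular, every $0$-fair allocation is EFX.

We use the first three of the following facts without further mention.

\begin{observation}\label{ob:basic}
The following statements hold.
\begin{enumerate}
\item[(i)] An agent accepts each of her favorites.
\item[(ii)] A bundle stays accepted, or stays a favorite, when chores are added to the other bundles.
\item[(iii)] If $e\notin X$ and $c_i(e)\le c_i(f)$ for all $f\in X$, then $\tau_i(X+e)=c_i(X)$. Hence, if $X$ is a favorite of $i$ and such an unallocated chore $e$ is added to it, then $i$ accepts $X+e$.
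\item[(iv)] The bundles of an EFX allocation can be reassigned so that the allocation is EFX and some agent holds a favorite.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (i)--(iii) follow from the definitions. For (iv), let every agent point to the holder of one of her favorites. The pointers contain a cycle, possibly a loop. Give each agent on the cycle the bundle of the agent to whom she points.
\end{proof}

Part (a) of the next lemma is the three-agent case of Lemma~4.2 in~\cite{KMS}. The same argument gives part (b), and we include it for completeness.

\begin{lemma}\label{lem:insert}
Let $e\in M$.
\begin{enumerate}
\item[(a)] If $e$ is a cheapest chore of two agents and $M-e$ has an EFX allocation, then so does $M$.
\item[(b)] If $e$ is a cheapest chore of agent $2$, $c_3(e)\le\theta$, and $M-e$ has a $\theta$-fair allocation, then so does $M$.
\end{enumerate}
In both cases it suffices to add $e$ to one bundle and reassign the bundles.
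\end{lemma}

\begin{proof}
Let $i,j$ be the two agents in (a), or agents $2,3$ in (b), and let $k$ be the remaining agent. Call an agent \emph{content} if she accepts her bundle, except that for agent $3$ in (b) we mean~\eqref{eq:fair}. Every agent is content with a favorite, and stays content when other bundles grow. Agents $i$ and $j$ are also content with a favorite to which $e$ has been added.

In the allocation of $M-e$, let each of $i,j$ point to the holder of one of her favorites. If these pointers contain a cycle, trade along it and add $e$ to the new bundle of an agent on the cycle.

Otherwise the pointers lead from both $i$ and $j$ to $k$. Add $e$ to the bundle of $k$, and let $k$ choose a favorite of the new partition. If she chooses her own bundle, all agents are content. If she chooses the bundle of $w\in\{i,j\}$, let every agent other than $k$ on the pointer path from $w$ to $k$ take the bundle to which she points. Again all agents are content.
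\end{proof}

\section{When a Cheapest Chore of One Agent Is Costliest for Another}\label{sec:key}

The following theorem gives Result~\ref{res:4} when $\theta=0$.

\begin{theorem}\label{thm:key}
Let $\theta\ge0$, and let $z$ be a cheapest chore of agent $2$ such that
\begin{equation}\label{eq:z}
c_3(f)\le c_3(z)+\theta\qquad\text{for all }f\in M.
\end{equation}
Then a $\theta$-fair allocation exists, and one can be found in polynomial time.
\end{theorem}

The idea is to hold back $z$ and let agent $1$ divide the other chores. If agents $2$ and $3$ want the same bundle, we move chores into it one at a time, in an order that keeps the other two bundles acceptable to agent $1$. This can fail only if a single chore $e$ drives both agents away at once. Agent $2$ can add $z$ to a favorite without violating EFX, and for agent $3$ the chore $z$ is large enough to offset $e$. We show that this repairs the failure after at most one exchange.

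\begin{proof}[Proof of Theorem~\ref{thm:key}]
Call a partition of $M-z$ \emph{solved} if its bundles can be named $X_1,X_2,X_3$ so that agent $1$ accepts $X_1$, $X_2$ is a favorite of agent $2$, and $X_3$ is a favorite of agent $3$. In that case $(X_1,X_2+z,X_3)$ is $0$-fair. We may therefore assume that none of the partitions $P^t$ defined below is solved.

List $M-z$ as $e_1,\dots,e_k$ with $c_1(e_1)\ge\dots\ge c_1(e_k)$. Let $Q^0$ consist of three empty bundles, and obtain $Q^t$ from $Q^{t-1}$ by adding $e_t$ to a favorite of agent $1$. By induction, agent $1$ accepts all three bundles of every $Q^t$.

Choose a favorite of agent $2$ in $Q^k$. In every $Q^t$, call the bundle in that position the \emph{store} and the other two the \emph{sides}. Let $P^t$ be the partition of $M-z$ obtained from $Q^t$ by adding $e_{t+1},\dots,e_k$ to the store. Agent $1$ accepts both sides of every $P^t$. As no $P^t$ is solved, we have the following.
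\begin{itemize}
\item In every $P^t$, the store is a favorite of both or of neither of the agents $2$ and $3$.
\item In $P^k=Q^k$, the store is a favorite of agent $2$, and hence of both.
\item In $P^0$, the store is a favorite of neither, because the sides are empty and so are favorites of everyone.
\end{itemize}
Thus there is a $t$ such that the store is a favorite of both agents in $P^t$ and of neither in $P^{t-1}$. These two partitions differ, so $e=e_t$ was added to a side. Listing the store last, write
\[
P^t=[A,\ L+e,\ H],\qquad P^{t-1}=[A,\ L,\ H+e].
\]
The bundles of $Q^{t-1}$ are $A$, $L$, and a subset of $H$. Therefore
\begin{equation}\label{eq:one}
\tau_1(A)\le\min\{c_1(L),c_1(H)\},\qquad c_1(e)\le c_1(f)\ \text{ for all }f\in A.
\end{equation}
By the choice of $t$,
\begin{equation}\label{eq:flip}
\min\{c_i(A),c_i(L)\}<c_i(H+e)\qquad\text{for }i=2,3.
\end{equation}

Suppose first that $\min\{c_3(A),c_3(L+e)\}\le c_3(H+z)+\theta$. Give $H+z$ to agent $2$, give agent $3$ whichever of $A$ and $L+e$ is cheaper for her, and give the other to agent $1$. Since $H$ is a favorite of agent $2$ in $P^t$, this allocation is $\theta$-fair.

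Otherwise, by~\eqref{eq:z},
\begin{equation}\label{eq:gap}
\min\{c_3(A),c_3(L+e)\}>c_3(H+z)+\theta\ge c_3(H)+c_3(f)\qquad\text{for all }f\in M.
\end{equation}
Taking $f=e$ and using~\eqref{eq:flip}, we get
\begin{equation}\label{eq:chain}
c_3(H)<c_3(L)<c_3(H+e)<c_3(A).
\end{equation}
We distinguish three cases.

\begin{description}
\item[Case 1:] $c_2(L)\le c_2(A)$.

Take $(A,\ L+z,\ H+e)$. Agent $1$ accepts $A$. By~\eqref{eq:flip}, $L$ is a favorite of agent $2$ in $P^{t-1}$, so she accepts $L+z$. By~\eqref{eq:chain} and~\eqref{eq:z}, we have $c_3(H+e)<c_3(A)$ and $c_3(H+e)<c_3(L+z)+\theta$.

\item[Case 2:] $c_2(A)<c_2(L)$ and $\tau_2(A)\le c_2(H)$.

Take $(L+e,\ A,\ H+z)$. Agent $1$ accepts $L+e$, since it is a side of $P^t$. Agent $2$ accepts $A$ by the case assumptions. By~\eqref{eq:gap}, $H+z$ is a favorite of agent $3$.

\item[Case 3:] $c_2(A)<c_2(L)$ and $\tau_2(A)>c_2(H)$.

Choose $q\in A$ with $c_2(A-q)>c_2(H)$. Together with~\eqref{eq:flip}, this gives
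\[
c_2(H+q)<c_2(A)<c_2(H+e),
\]
and in particular $c_2(q)<c_2(e)$. Take
\[
(A-q+e,\ \ H+q+z,\ \ L).
\]
Agent $1$ accepts her bundle, because~\eqref{eq:one} gives
\[
\tau_1(A-q+e)=c_1(A-q)\le\tau_1(A)\le\min\{c_1(L),c_1(H)\}.
\]
Agent $2$ accepts hers, because
\[
\tau_2(H+q+z)=c_2(H+q)<c_2(A)<\min\{c_2(L),c_2(A-q+e)\}.
\]
For agent $3$, \eqref{eq:gap} with $f=q$ gives $c_3(H)<c_3(A-q)$. Hence, by~\eqref{eq:chain} and~\eqref{eq:z},
\[
c_3(L)<c_3(H+e)\le\min\{c_3(A-q+e),\ c_3(H+q+z)+\theta\}.
\]
\end{description}
In each case the allocation is $\theta$-fair.

The construction sorts the chores once and examines $m$ partitions. It therefore takes $O(m^2)$ arithmetic operations and comparisons.
\end{proof}

A sequence is \emph{unimodal} if it is non-decreasing up to some index and non-increasing from there on. The next corollary covers, for example, two agents with the same ranking and two agents with opposite rankings.

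\begin{corollary}\label{cor:unimodal}
Suppose that the chores can be listed so that their costs are non-decreasing for agent $3$ and unimodal for agent $2$. Then an EFX allocation exists.
\end{corollary}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The first or the last chore of the list is a cheapest chore of agent $2$. If it is the last, apply Theorem~\ref{thm:key} with $\theta=0$. If it is the first, delete it, which preserves the hypothesis, and apply Lemma~\ref{lem:insert}(a).
\end{proof}

\section{When Two Agents Have Three Cost Values}\label{sec:three}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:three}
If two of the three cost functions are $3$-valued, then an EFX allocation exists, and one can be found in polynomial time.
\end{theorem}

Lemma~\ref{lem:insert}(a) and Theorem~\ref{thm:key} apply whenever a cheapest chore of one agent lies at either end of another agent's ranking. If neither applies, a $3$-valued agent must assign her middle value to the cheapest chores of both other agents. We then remove one cheapest chore of each agent, solve the smaller instance, and put the three chores back. The procedure is given in Algorithm~\ref{alg:main}.

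\begin{algorithm}[htb]
\caption{Two agents have $3$-valued cost functions}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Allocate}{$M$}
\If{$M=\emptyset$}
\State \Return three empty bundles.
\EndIf
\If{a cheapest chore of one agent is a costliest chore of another}
\State \Return the allocation of Theorem~\ref{thm:key} with $\theta=0$, renaming the agents as needed.
\EndIf
\If{some chore $e$ is a cheapest chore of two agents}
\State $E\gets\{e\}$
\Else
\State $E\gets\{x,y,z\}$, where $x,y,z$ are cheapest chores of agents $1,2,3$, respectively.
\EndIf
\State $X\gets$ \Call{Allocate}{$M\setminus E$}
\State Try all ways of adding the chores of $E$ to the bundles of $X$ and reassigning the bundles.
\State \Return an EFX allocation among them.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The three chores can be put back by the next lemma, which holds for arbitrary additive costs.

\begin{lemma}\label{lem:cyclic}
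Let $x,y,z$ be distinct cheapest chores of agents $1,2,3$, respectively, such that
\begin{equation}\label{eq:cyclic}
c_1(y)\le c_1(z),\qquad c_2(z)\le c_2(x),\qquad c_3(x)\le c_3(y).
\end{equation}
Then every EFX allocation of $M\setminus\{x,y,z\}$ can be turned into an EFX allocation of $M$ by adding $x,y,z$ to its bundles and reassigning the bundles.
\end{lemma}

\begin{proof}
Let $(A,B,C)$ be the given allocation. Condition~\eqref{eq:cyclic} is unchanged when the agents and their chores $x,y,z$ are renamed cyclically. By Observation~\ref{ob:basic}(iv), we may thus assume that $C$ is a favorite of agent $3$. In particular,
\begin{equation}\label{eq:Cx}
c_3(C+x)\le c_3(B+y).
\end{equation}

Every partition below arises from $[A,B,C]$ by adding some of $x,y,z$. Hence agent $1$ accepts $A$, agent $2$ accepts $B$, and agent $3$ accepts $C+z$, wherever these sets occur as bundles.

It suffices to find a partition of $M-z$ in which agent $3$ can take a favorite while agents $1$ and $2$ take the other bundles and accept them, because agent $3$ can then add $z$. This is possible, whatever her favorite is, under the following condition:
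\begin{itemize}
\item[$(*)$] agents $1$ and $2$ each accept at least two bundles, and every bundle is accepted by at least one of them.
\end{itemize}
We distinguish three cases, according to a favorite of agent $1$ in $[A,B,C+y]$.

\medskip\noindent\textbf{Case 1:} $C+y$ is a favorite of agent $1$ in $[A,B,C+y]$.

Then she accepts $C+x$ and $C+x+y$ wherever they occur. Consider a favorite of agent $2$ in $[A,B,C+x]$.

If it is $B$, use $[A,B+y,C+x]$. Agent $2$ accepts $B+y$, and agent $1$ accepts the other two bundles. By~\eqref{eq:Cx}, one of these two is a favorite of agent $3$, so we are done.

If it is $A$ or $C+x$, use $[A,B,C+x+y]$. Agent $2$ accepts $B$ and also $A$ or $C+x+y$, so $(*)$ holds.

\medskip\noindent\textbf{Case 2:} $A$ is a favorite of agent $1$ in $[A,B,C+y]$.

By~\eqref{eq:cyclic}, she accepts $A+x$ whenever $y$ or $z$ has been added to $C$. Let $F$ be a favorite of agent $2$ in $[A+x,B,C+z]$.

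\smallskip\noindent\textit{Case 2-1:} $F=B$. Then $(A+x,B+y,C+z)$ is EFX.

\smallskip\noindent\textit{Case 2-2:} $F=C+z$. In $[A+x,B,C+y]$, agent $1$ accepts $A+x$ and agent $2$ accepts the other two bundles. We are done if one of these two is a favorite of agent $3$.

Otherwise $A+x$ is her favorite, and she accepts $A+x+z$ in $[A+x+z,B,C+y]$. We are now done if $B$ or $C+y$ is a favorite of agent $1$ in this partition. If neither is, then
\[
c_1(A+x+y)\le c_1(A+x+z)\le\min\{c_1(B),c_1(C+y)\}\le\min\{c_1(B),c_1(C+z)\},
\]
and $(A+x+y,B,C+z)$ is EFX.

\smallskip\noindent\textit{Case 2-3:} $F=A+x$. Consider a favorite of agent $1$ in $[A+y,B,C+z]$. If it is $A+y$, then $(A+x+y,B,C+z)$ is EFX. If it is $B$, then $(B,A+x+y,C+z)$ is EFX.

Suppose that it is $C+z$. By~\eqref{eq:cyclic},
\begin{align*}
c_1(C+y)&\le c_1(C+z)\le\min\{c_1(A+y),c_1(B)\}\le\min\{c_1(A+z),c_1(B)\},\\
c_2(A+z)&\le c_2(A+x)\le\min\{c_2(B),c_2(C+z)\}\le\min\{c_2(B),c_2(C+x)\}.
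\end{align*}
So in $[A+z,B,C+x+y]$, agent $1$ accepts $C+x+y$ and agent $2$ accepts the other two bundles. According as $A$, $B$, or $C+x+y$ is a favorite of agent $3$ in $[A,B,C+x+y]$, the allocation
\[
(C+x+y,\ B,\ A+z),\qquad (C+x+y,\ A+z,\ B),\qquad\text{or}\qquad(A,\ B,\ C+x+y+z)
\]
is EFX.

\medskip\noindent\textbf{Case 3:} $B$ is a favorite of agent $1$ in $[A,B,C+y]$.

Then $c_1(B)\le c_1(A)$, and she accepts $B$ and $B+x$ whenever $y$ or $z$ has been added to $C$. We narrow down the situation in four steps.

First, consider a favorite of agent $2$ in $[A,B+x,C+z]$. If it is $A$, then $(B+x,A+y,C+z)$ is EFX. If it is $B+x$, then $(A,B+x+y,C+z)$ is EFX. So assume that it is $C+z$, which gives
\begin{equation}\label{eq:s1}
c_2(C)\le\min\{c_2(A),c_2(B+x)\}.
\end{equation}

Second, in $[A,B+x,C+y]$, agent $2$ accepts $C+y$ by~\eqref{eq:s1}, and agent $1$ accepts the other two bundles. We are done unless the favorite of agent $3$ is $C+y$. So assume that
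\begin{equation}\label{eq:s2}
c_3(C+x)\le c_3(C+y)\le c_3(A).
\end{equation}
By~\eqref{eq:Cx} and~\eqref{eq:s2}, agent $3$ accepts $C+x+z$ in $[A,B+y,C+x+z]$.

Third, consider a favorite of agent $2$ in $[A,B,C+x]$. If it is $B$, then $(A,B+y,C+x+z)$ is EFX. If it is $C+x$, then $[A,B,C+x+y]$ satisfies $(*)$. So assume that it is $A$. Then agent $2$ accepts $A$ and $A+y$ whenever $x$ has been added to $C$. By~\eqref{eq:s1} we also have $c_2(C)\le c_2(A)\le c_2(B)$, so she accepts $C+y$ wherever it occurs.

Fourth, if $c_3(C+x)\le c_3(B)$, then $(B,A+y,C+x+z)$ is EFX by~\eqref{eq:s2}. So assume that $c_3(B)<c_3(C+x)$. By~\eqref{eq:s2}, agent $3$ then accepts $B+z$ whenever $x$ or $y$ has been added to $C$.

It follows that agents $2$ and $3$ accept their bundles in each of the three allocations below, and it remains to check agent $1$.
\begin{itemize}
\item If $c_1(C)\le c_1(B)$, then also $c_1(C)\le c_1(A)$, and $(C+x,A+y,B+z)$ is EFX.
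\item If $c_1(B)<c_1(C)$ and $c_1(B+y)\le c_1(A)$, then also $c_1(B+y)<c_1(C+z)$, and $(B+y,A,C+x+z)$ is EFX.
\item If $c_1(B)<c_1(C)$ and $c_1(A)<c_1(B+y)$, then $c_1(A)<\min\{c_1(B+z),c_1(C+y)\}$, and $(A+x,C+y,B+z)$ is EFX.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $c_1$ and $c_2$ be $3$-valued. They remain so on every subset of $M$. We prove by induction on $m$ that Algorithm~\ref{alg:main} returns an EFX allocation. This is clear for $m=0$.

If a cheapest chore of one agent is a costliest chore of another, the claim follows from Theorem~\ref{thm:key}. Otherwise, if two agents share a cheapest chore, it follows from the induction hypothesis and Lemma~\ref{lem:insert}(a).

In the remaining case $x,y,z$ are distinct. The chores $y$ and $z$ are neither cheapest nor costliest for agent $1$. As $c_1$ is $3$-valued, $c_1(y)=c_1(z)$. In the same way, $c_2(z)=c_2(x)$. Exchanging the names of agents $1$ and $2$, together with those of $x$ and $y$, preserves these two equalities. We may therefore assume that $c_3(x)\le c_3(y)$. Now~\eqref{eq:cyclic} holds, and the claim follows from the induction hypothesis and Lemma~\ref{lem:cyclic}.

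There are at most $m$ recursive calls. Each tests at most $3^3\cdot3!$ allocations, using $O(m)$ operations. Theorem~\ref{thm:key} is used at most once. The total is $O(m^2)$ arithmetic operations and comparisons.
\end{proof}

For unrestricted additive costs, the same three tools give the following.

\begin{corollary}\label{cor:minimal}
Suppose that some three-agent additive instance has no EFX allocation, and take one with the fewest chores. Then no cheapest chore of an agent is a cheapest or costliest chore of another agent. Moreover, \eqref{eq:cyclic} fails for every naming of the agents and every choice of their cheapest chores $x,y,z$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:insert}(a), Theorem~\ref{thm:key}, or Lemma~\ref{lem:cyclic} would give an EFX allocation.
\end{proof}

\section{When Two Agents Have Arbitrary Additive Costs}\label{sec:two}

In this section $c_1$ and $c_2$ are arbitrary additive cost functions. Results~\ref{res:2} and~\ref{res:3} are both special cases of the next theorem.

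\begin{theorem}\label{thm:theta}
Let $\theta\ge0$, and suppose that every chore $e$ satisfies
\begin{equation}\label{eq:split}
c_3(e)\le\theta\qquad\text{or}\qquad c_3(e)\ge\max_{f\in M}c_3(f)-\theta.
\end{equation}
Then a $\theta$-fair allocation exists, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
We use induction on $m$ with $\theta$ fixed. The case $m=0$ is trivial, and deleting a chore preserves~\eqref{eq:split}, since the maximum does not increase.

Let $z$ be a cheapest chore of agent $2$. If $c_3(z)\le\theta$, take a $\theta$-fair allocation of $M-z$ and apply Lemma~\ref{lem:insert}(b). Otherwise~\eqref{eq:split} shows that $z$ satisfies~\eqref{eq:z}, and Theorem~\ref{thm:key} applies.

This procedure makes at most $m$ insertions and uses Theorem~\ref{thm:key} at most once. It takes $O(m^2)$ arithmetic operations and comparisons.
\end{proof}

\begin{corollary}\label{cor:one}
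If $c_3$ is $2$-valued, or if $\max_e c_3(e)\le2\min_e c_3(e)$, then an EFX allocation exists, and one can be found in polynomial time.
\end{corollary}

\begin{proof}
In both cases~\eqref{eq:split} holds with $\theta=\min_e c_3(e)$. For this $\theta$, every $\theta$-fair allocation is EFX.
\end{proof}

\begin{corollary}\label{cor:half}
For any three additive cost functions, one can find in polynomial time an allocation $(X_1,X_2,X_3)$ that is EFX for agents $1$ and $2$ and satisfies
\[
c_3(X_3)\le\min\{c_3(X_1),c_3(X_2)\}+\tfrac12\max_{e\in M}c_3(e).
\]
\end{corollary}

\begin{proof}
Condition~\eqref{eq:split} always holds with $\theta=\frac12\max_e c_3(e)$.
\end{proof}

We do not know whether the coefficient $\frac12$ can be lowered. Replacing it by $0$ would settle the three-agent problem. When the costs of agent $3$ lie in $\{0,1\}$, Theorem~\ref{thm:theta} with $\theta=0$ already gives this stronger conclusion.

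\end{document}
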